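# Sharp Sobolev instability for all solutions of perturbed transport equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study skew adjoint transport equations driven by a small time dependent perturbation of a fixed vector field. If the field is Morse–Smale, every nonzero solution grows exponentially in every positive Sobolev norm. The admissible size of the perturbation does not depend on the norm, and we find the optimal exponent. For Axiom A fields without cycles, all nonzero solutions grow exponentially unless there is a smooth invariant density. For resonant periodic equations, we deduce sharp growth of all solutions for generic perturbations on the two-dimensional torus. We also deduce exponential growth of almost every solution for $C^1$-generic perturbations in every dimension $n\ge2$.

## 1. Introduction and main results

A skew adjoint transport equation conserves the $L^2$ norm, so the growth of the higher Sobolev norms measures how fast mass moves to high frequencies. Rivière and Rotolo [RR] proved that, for small perturbations of a Morse–Smale equation, this growth is exponential on some ball of initial data. Here we show that it takes place for every nonzero datum, we determine its rate, and we go beyond the Morse–Smale class. We first describe the consequences for periodic equations on tori, which motivate the problem.

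Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\nu\in\mathbb Z^n$ and $V\in C^\infty(\mathbb T\times\mathbb T^n;\mathbb R^n)$. Consider
$$\partial_tu=(\nu+\varepsilon V(t,x))\cdot\nabla_xu+\frac\varepsilon2\operatorname{div}_x(V(t,x))\,u,\qquad u(0)=u_0, \tag{1.1}$$
and the resonant average
$$\langle V\rangle_\nu(x)=\frac1{2\pi}\int_0^{2\pi}V(t,x-\nu t)\,dt .$$
We write $\|u\|_\sigma=\|(1-\Delta)^{\sigma/2}u\|_{L^2}$ for the norm of $H^\sigma$. For $\sigma>0$, the growth exponents of a solution are
$$\underline\gamma_\sigma(u_0)=\liminf_{t\to+\infty}\frac{\log\|u(t)\|_\sigma}{\sigma t},\qquad \overline\gamma_\sigma(u_0)=\limsup_{t\to+\infty}\frac{\log\|u(t)\|_\sigma}{\sigma t}.$$

**Theorem 1.1.** *Let $n=2$. For every $V$ in an open and dense subset of $C^\infty(\mathbb T^3;\mathbb R^2)$ there is $\lambda_->0$ with the following property. For each $0<\eta<\lambda_-$ there are $\varepsilon_0,N>0$ such that*
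$$\|u(t)\|_\sigma\ge c_\sigma\, e^{\sigma(\lambda_--\eta)\varepsilon t}\Big(\frac{\|u_0\|_0}{\|u_0\|_\sigma}\Big)^N\|u_0\|_0$$
*for all $0<\varepsilon\le\varepsilon_0$, $\sigma>0$, $t\ge0$ and $u_0\in H^\sigma\setminus\{0\}$. The constant $c_\sigma>0$ is independent of $\varepsilon,t,u_0$, and is bounded below for bounded $\sigma$.*

*The exponent is optimal: for each such $\varepsilon$, some nonzero smooth datum has $\overline\gamma_\sigma\le(\lambda_-+\eta)\varepsilon$ for all $\sigma>0$.*

By comparison, [RR, Th. 1.1] gives the rate $\delta_0\sigma\varepsilon$, with an unspecified small $\delta_0$, on one ball of data and for $\sigma\le\delta_0$, $\varepsilon\le\delta_0\sigma^2$.

For $n\ge3$, Morse–Smale fields are not dense, and [RR] obtains no generic statement. Our second result provides one. Recall that a Borel set $S\subset H^\sigma$ is *prevalent* [HSY] if some compactly supported probability measure gives full mass to every translate of $S$. This is a notion of "almost every" in infinite dimension, and it implies density.

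**Theorem 1.2.** *Let $n\ge2$. There is a set $\mathcal O\subset C^\infty(\mathbb T^{n+1};\mathbb R^n)$, open and dense for the $C^1$ topology, with the following property. For each $V\in\mathcal O$ there are $\delta,\varepsilon_0,\sigma_1>0$ such that, for $0<\varepsilon\le\varepsilon_0$, the set*
$$\{u_0\in H^\sigma:\ \underline\gamma_\sigma(u_0)\ge\delta\varepsilon\}$$
*is prevalent for every $\sigma>0$, and contains an open dense set for every $\sigma\ge\sigma_1$. Moreover, the $C^\infty$ closure of $\mathcal O$ contains every $V$ such that $\langle V\rangle_\nu$ has a zero.*

Some exceptional data must be allowed here: Proposition 5.3 shows that Theorem 1.1 is false for $n=3$. We do not decide whether $\mathcal O$ is dense for the $C^\infty$ topology when $n\ge3$.

### 1.1. Transport equations on closed manifolds

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge1$, and let $X$ be a smooth vector field on $M$. Let $P(t)$, $t\ge0$, be a smooth vector field that is continuous and bounded in time in every $C^k$ norm. Put $|P|_1=\sup_t\|P(t)\|_{C^1}$. We consider
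$$\partial_tu+\mathcal L_{X+P(t)}u+\frac12\operatorname{div}(X+P(t))\,u=0,\qquad u(0)=u_0. \tag{1.2}$$
This is the equation of [RR, Th. 1.2], with $X=-V$ and $P=-\varepsilon\mathcal P$ in the notation used there. With our sign, mass follows the flow of $X+P$.

We say that $X$ is *uniformly unstable at rate $\lambda>0$* if there are $\varepsilon_0,c,N>0$ such that
$$\|u(t)\|_\sigma\ge c^{1+\sigma}e^{\sigma\lambda t}\Big(\frac{\|u_0\|_0}{\|u_0\|_\sigma}\Big)^N\|u_0\|_0 \tag{1.3}$$
whenever $|P|_1\le\varepsilon_0$, $\sigma>0$, $t\ge0$ and $u_0\in H^\sigma\setminus\{0\}$. Applied near the constant function $1$, where $\|u_0\|_\sigma\le2\|u_0\|_0$, inequality (1.3) gives the conclusion of [RR, Th. 1.2].

A *critical element* $\Lambda$ of $X$ is a zero or, if $n\geq2$, a closed orbit. The *exponents* of a zero are the real parts of the eigenvalues of $DX$. Those of a closed orbit of period $T_0$ are the numbers $T_0^{-1}\log|\zeta|$, where $\zeta$ runs over the eigenvalues of the linearized Poincaré map. The element is *hyperbolic* if no exponent vanishes, a *sink* if all are negative, and a *source* if all are positive. We set
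$$\lambda(\Lambda)=-(\text{smallest exponent of }\Lambda).$$
A Morse–Smale field has finitely many critical elements, all hyperbolic. For such a field, let
$$\lambda_-=\min_{\Lambda\text{ sink}}\lambda(\Lambda),\qquad \lambda_+=\max_{\Lambda\text{ sink}}\lambda(\Lambda),\qquad \lambda_{\max}=\max_{\Lambda}\lambda(\Lambda).$$

**Theorem 1.3.** *Let $X$ be Morse–Smale, with at least one zero if $n=1$, and let $0<\eta<\lambda_-$. Then $X$ is uniformly unstable at rate $\lambda_--\eta$.*

*Moreover, there are $\varepsilon_0,\sigma_0>0$ such that the following holds for $|P|_1\le\varepsilon_0$ and all $\sigma>0$.*

1. *Some nonzero smooth datum, independent of $\sigma$, has $\overline\gamma_\sigma\le\lambda_-+\eta$.*
2. *One has $\underline\gamma_\sigma\ge\lambda_+-\eta$ on an open dense subset of $H^\sigma$. If $\sigma\le\sigma_0$, then $\overline\gamma_\sigma\le\lambda_++\eta$ on a dense subset.*
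3. *One has $\underline\gamma_\sigma\ge\lambda_{\max}-\eta$ on a prevalent subset of $H^\sigma$, and $\overline\gamma_\sigma\le\lambda_{\max}+\eta$ everywhere.*
4. *There are disjoint nonempty open sets $\Omega_\Lambda$, indexed by the sinks, whose union has full volume, such that every $u_0\in L^2(\Omega_\Lambda)$ satisfies*
$$\big\|u(t)-\mathbf 1_{[e^{(\lambda(\Lambda)-\eta)t},\,e^{(\lambda(\Lambda)+\eta)t}]}(\sqrt{1-\Delta})\,u(t)\big\|_0\to0\quad\text{as } t\to+\infty. \tag{1.4}$$

Thus $\lambda_-$ is the optimal exponent for all data, $\lambda_+$ for a ball of data when $\sigma$ is small, and $\lambda_{\max}$ for almost all data. By item 4, the whole $L^2$ mass of every solution moves to exponentially high frequencies.

Among Axiom A fields without cycles, there is only one obstruction to (1.3).

**Theorem 1.4.** *Let $X$ be an Axiom A field without cycles. Then $X$ is uniformly unstable at some positive rate if and only if its flow preserves no smooth positive density.*

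We deduce this from a criterion that does not require hyperbolicity (Proposition 4.4). Finally, a single critical element makes almost every solution grow, whatever the dynamics elsewhere.

**Theorem 1.5.** *Let $\Lambda$ be a hyperbolic critical element of an arbitrary field $X$. Assume that $\Lambda$ is not a source, and let $0<\eta<\lambda(\Lambda)$. There are $\varepsilon_0,\sigma_1>0$ such that, for $|P|_1\le\varepsilon_0$ and $\sigma>0$, the set*
$$\{u_0\in H^\sigma:\ \underline\gamma_\sigma(u_0)\ge\lambda(\Lambda)-\eta\}$$
*is prevalent. It contains an open dense set if $\sigma\ge\sigma_1$ or if $\Lambda$ is a sink.*

### 1.2. Comparison with earlier work

Non-resonant versions of (1.1) are reducible [BLM]. The resonant problem was treated in [RR], from which we take the reduction to the averaged field and the use of Peixoto's theorem. On the circle, Rotolo [Ro] proved a generic alternative between long time stability and the existence of exponentially growing solutions. Both papers use an escape function on the cotangent bundle and a positive commutator estimate, in the spirit of [CS, Ma]. The extension to Axiom A flows with transversality is suggested in [RR] as likely to hold. That method also handles pseudodifferential perturbations, which we do not consider.

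Our proof of (1.3) takes place on $M$ itself. The measure $|u|^2\,d\mathrm{vol}$ is carried onto sets that are thin at exponentially small scales, and a function living on such a set has high frequencies. No transversality is needed.

Several ingredients are adapted from elsewhere. Lemma 3.2 is a non-autonomous form of the volume estimates of Bowen and Ruelle [BR] and of their versions for dominated splittings [CCE, CYZ]. Lemma 4.1 is a standard uncertainty inequality for thin sets; compare [SVW]. The relation between norms of advective propagators and Lyapunov exponents is classical [Sh]. The passage from operator norms to a prevalent set of growing orbits is an argument of the type found in [Au].

**Organization of the article.** Section 2 describes the perturbed flow, and Section 3 estimates how it concentrates volume. Theorems 1.3–1.5 are proved in Section 4, and Theorems 1.1 and 1.2 in Section 5. Appendix A states the results that we quote from dynamical systems.

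## 2. The dynamical setting

In this section we isolate the properties of the flow of $X$ that survive a small time dependent perturbation. Paragraph 2.1 is global, and paragraph 2.2 concerns a single critical element.

Let $\varphi^t$ be the flow of $X$. Let $\phi_{t,s}$ be the flow of $X+P$ from time $s$ to time $t$, and let $J_{t,s}>0$ be its Jacobian. We omit $s$ when $s=0$. The solution of (1.2) is
$$u(t)=\mathcal U(t)u_0=(J_t^{-1/2}u_0)\circ\phi_t^{-1}, \tag{2.1}$$
and $\mathcal U(t)$ is unitary on $L^2$.

We always assume $|P|_1\le\varepsilon_0\le1$. Unless stated otherwise, constants are independent of $P$ and of the times. Gronwall's lemma gives
$$J_{t,s}^{\pm1}\le e^{C_1(t-s)},\qquad \|D\phi_{t,s}\|\le e^{C_1(t-s)}\qquad(0\le s\le t). \tag{2.2}$$
It also shows that, for fixed $T$, we have $\phi_{s+\tau,s}\to\varphi^\tau$ in $C^1$ as $\varepsilon_0\to0$, uniformly in $s\geq 0$ and $\tau\in[0,T]$.

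### 2.1. Morse decompositions

Disjoint compact invariant sets $K_1,\dots,K_m$ form a *Morse decomposition* if some continuous function $\mathcal E$ is constant on each $K_i$ and strictly decreasing along every orbit of $X$ outside $\bigcup K_i$. We call $K_i$ *attracting* if it is asymptotically stable.

**Lemma 2.1.** *Let $U_i$ be open neighborhoods of the $K_i$. There are $\varepsilon_0>0$ and $m_0\in\mathbb N$ such that, for every $x\in M$, the set $\{t\ge0:\phi_t(x)\notin\bigcup U_i\}$ is covered by $m_0$ intervals of length one.*

*Proof.* Choose an open set $U'\supset\bigcup K_i$ with $\varphi^\tau(\overline{U'})\subset\bigcup U_i$ for $0\le\tau\le1$. By compactness, $\mathcal E\circ\varphi^1\le\mathcal E-3a$ outside $U'$, for some $a>0$. Choose finitely many levels $l$, different from the values $\mathcal E(K_i)$, so that each interval $[v,v+a]$ with $v\in\mathcal E(M)$ contains one of them. For each level, $\varphi^1$ maps the compact set $\{\mathcal E\le l\}$ into $\{\mathcal E<l\}$.

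For small $\varepsilon_0$, these three properties hold for $\phi_{k+\tau,k}$ in place of $\varphi^\tau$, with $2a$ in place of $3a$. Put $x_k=\phi_k(x)$. The invariance of the sublevel sets gives $\mathcal E(x_{k'})\le\mathcal E(x_k)+a$ for $k'\ge k$. If $x_k\notin U'$ and $k'>k$, then
$$\mathcal E(x_{k'})\le\mathcal E(x_{k+1})+a\le\mathcal E(x_k)-a.$$
So at most $1+(\max\mathcal E-\min\mathcal E)/a$ integers $k$ have $x_k\notin U'$. For all other $k$, the orbit stays in $\bigcup U_i$ during $[k,k+1]$. ∎

### 2.2. The flow near a critical element

We start with a cone lemma for linear systems.

**Lemma 2.2.** *Let $L$ be a real or complex matrix, and let $\mu$ be the largest real part of its eigenvalues. Let $H$ be the spectral subspace of the eigenvalues with real part $\mu$, and $\pi_H$ the spectral projection. For each $\eta>0$ there are $\delta,C>0$ such that, if $\sup_t\|B(t)\|\le\delta$, the solutions of $\dot w=(L+B(t))w$ satisfy, for $t\geq0$:*

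(a) *$|w(t)|\le Ce^{(\mu+\eta)t}|w(0)|$;*

(b) *$|\pi_Hw(t)|\ge C^{-1}e^{(\mu-\eta)t}|w(0)|$ if $w(0)\in H$;*

(c) *$\liminf_{t\to\infty}t^{-1}\log|w(t)|\ge\mu-\eta$ for all $w(0)$ outside a proper subspace, which depends on $B$.*

*Proof.* Write $w=a+b$, with $a\in H$ and $b$ in the complementary spectral subspace $H'$. Take $g>0$ such that the eigenvalues on $H'$ have real part at most $\mu-g$, and fix $0<\delta'<\min(\eta/3,g/6)$. There is an inner product for which $H\perp H'$ and
$$\big|\operatorname{Re}\langle La,a\rangle-\mu|a|^2\big|\le\delta'|a|^2,\qquad \operatorname{Re}\langle Lb,b\rangle\le(\mu-g+\delta')|b|^2 .$$
Choose $\delta$ so that $\|B\|\le\delta'$ in the new norm. Then (a) is immediate.

When $|a|=|b|\ne0$, we have
$$\tfrac12\tfrac d{dt}(|a|^2-|b|^2)\ge(g-4\delta')|a|^2>0.$$
So the cone $\{|b|\le|a|\}$ is forward invariant. Inside it, $\frac12\frac d{dt}|a|^2\ge(\mu-3\delta')|a|^2$. This proves (b), and it proves the bound in (c) for every nonzero solution that enters the cone.

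A solution that never enters the cone satisfies $\frac12\frac d{dt}|b|^2\le(\mu-g+3\delta')|b|^2$, and hence is $O(e^{(\mu-g+3\delta')t})$. The initial values of solutions with this bound form a subspace. It meets $H$ only at $0$, because $6\delta'<g$. ∎

Let $\Lambda$ be a hyperbolic critical element that is not a source, and put $\lambda=\lambda(\Lambda)>0$. We introduce coordinates $z$ near $\Lambda$.

If $\Lambda=\{p\}$, put $z=y\in T_pM$, $\Psi(z)=\exp_py$ and $\widehat A=A=DX(p)$.

If $\Lambda$ is the orbit of a point $p$ of period $T_0$, choose a real matrix $A$ on $E_p^s\oplus E_p^u$, preserving both factors, with $e^{2T_0A}=D\varphi^{2T_0}(p)$ on that space. This is possible because the square of an invertible real matrix has a real logarithm. Put
$$z=(z_0,y)\in\mathbb R\times(E^s_p\oplus E^u_p),\qquad \Psi(z)=\exp_{\varphi^{z_0}(p)}\big(D\varphi^{z_0}(p)e^{-z_0A}y\big),\qquad \widehat A=0\oplus A .$$
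This map is $2T_0$-periodic in $z_0$.

In both cases $\Psi$ is a local diffeomorphism for small $|y|$, and the linearized flow along $\{y=0\}$ is $e^{t\widehat A}$. The real parts of the eigenvalues of $A$ are the exponents of $\Lambda$.

Write $y=y^s+y^u$. Use inner products for which $\langle Ay^s,y^s\rangle$ is negative definite and $\langle Ay^u,y^u\rangle$ is positive definite. Set
$$\mathcal B_r=\{z:|y^s|<r,\ |y^u|<r\},\qquad Y_t=\Psi^*(X+P(t)).$$
On the convex set $\overline{\mathcal B_r}$, the field $Y_t$ and its orbits satisfy
$$DY_t=\widehat A+O(r+\varepsilon_0),\qquad \dot y=Ay+O(r^2+\varepsilon_0). \tag{2.3}$$

**Lemma 2.3.** *Let $\eta>0$. For every sufficiently small $r$ there are $\varepsilon_0,C>0$ with the following properties.*

(a) *Some orbit $z(t)$ of $Y_t$ stays in $\mathcal B_r$ for all $t\ge0$. The point $x_0=\Psi(z(0))$ satisfies $\|D\phi_t(x_0)^{-1}\|\ge C^{-1}e^{(\lambda-\eta)t}$.*

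*If $\Lambda$ is a sink and $U=\Psi(\mathcal B_r)$, then for $0\le s\le t$:*

(b) *$\phi_{t,s}(U)\subset U$, and $\|D\phi_{t,s}(x)^{-1}\|\le Ce^{(\lambda+\eta)(t-s)}$ for $x\in U$;*

(c) *every ball $B(x,\rho)$ in $M$ satisfies*
$$\operatorname{vol}\big(\phi_{t,s}(U)\cap B(x,\rho)\big)\le C\rho^{n-1}e^{-(\lambda-\eta)(t-s)}.$$

*Proof.* Take $r$ small and then $\varepsilon_0\ll r$. By (2.3), $|y^s|$ strictly decreases on the face $\{|y^s|=r\}$, and $|y^u|$ strictly increases on the face $\{|y^u|=r\}$. For a sink, $\mathcal B_r$ is therefore forward invariant.

If $\Lambda$ is not a sink, consider the orbits starting in the disc $\{z_0=0,\ y^s=0,\ |y^u|\le r\}$. Suppose that they all reach $\{|y^u|=r\}$. The first such time is continuous by transversality. The value of $y^u$ at that time then defines a retraction of the disc onto its boundary, which is impossible. So an orbit $z(t)$ as in (a) exists.

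A tangent vector carried along an orbit in $\mathcal B_r$ solves $\dot w=(\widehat A+O(r+\varepsilon_0))w$. By convexity, so does the difference of two orbits in $\mathcal B_r$. We apply Lemma 2.2 backwards in time from $t$, with $L=-\widehat A$ and $\mu=\lambda$. Since $D\Psi$ and its inverse are bounded, this gives the derivative bounds in (a) and (b).

For (c), let $\widetilde S$ be the image of $\mathcal B_r$ under the flow of $Y$ from time $s$ to time $t$. Suppose that two points of $\widetilde S$ differ by a vector $w(t)\in H$. Lemma 2.2(b) gives
$$|w(t)|\le Ce^{-(\lambda-\eta)(t-s)}|\pi_Hw(s)|\le C'e^{-(\lambda-\eta)(t-s)}.$$
The last step uses that $\pi_H$ annihilates the $z_0$ direction. Hence every line in a fixed direction of $H$ meets $\widetilde S$ in a set of length at most $C'e^{-(\lambda-\eta)(t-s)}$.

We have $\phi_{t,s}(U)=\Psi(\widetilde S)$, and for a closed orbit we may restrict to $0\le z_0\le2T_0$ by periodicity. The relevant compact region is covered by finitely many sets on which $\Psi$ is bi-Lipschitz. In each of them the preimage of $B(x,\rho)$ has diameter $O(\rho)$. Fubini's theorem gives (c). ∎

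## 3. Volume estimates for the perturbed flow

We now prove that most of the volume reaches the attracting sets quickly and is compressed there. We work under one hypothesis, which covers both Theorem 1.3 and Theorem 1.4.

A *dominated splitting* over a compact invariant set $K$ is a continuous flow invariant splitting $T_KM=E\oplus F$, of constant dimensions, such that for some integer $\ell\ge1$,
$$\|D\varphi^\ell|_{E_x}\|\,\|(D\varphi^\ell|_{F_x})^{-1}\|\le\tfrac12\qquad(x\in K).$$
Either bundle may be zero. For $\theta\in\mathbb R$, let $\mathcal P_K(\theta)$ be the topological pressure (see Appendix A) of $\varphi^1|_K$ with the potential
$$\theta\log\operatorname{Jac}\varphi^1-\log\operatorname{Jac}(D\varphi^1|_F).$$

**Hypothesis (D).** The field $X$ has a Morse decomposition $K_1,\dots,K_m$. Each $K_i$ has a dominated splitting and a number $\theta_i$ with $\mathcal P_{K_i}(\theta_i)<0$. If $K_i$ is not attracting, then $\theta_i\le0$.

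For example, (D) holds if $\operatorname{div}X<0$ on the attracting $K_i$ and $\operatorname{div}X>0$ on the others. Indeed, one can take $F=0$ and $|\theta_i|$ large. In this example the dynamics on the $K_i$ need not be hyperbolic.

**Proposition 3.1.** *Assume (D). Let $W$ be an open neighborhood of the union of the attracting $K_i$, and put*
$$G_t=\{x:\phi_\tau(x)\notin W\text{ for all }0\le\tau\le t\}.$$
*There are $\varepsilon_0,c,C>0$ such that, for $t\ge0$,*
$$\operatorname{vol}(G_t)\le Ce^{-ct}, \tag{3.1}$$
$$\int_MJ_t^{1/2}\,d\mathrm{vol}\le Ce^{-ct}. \tag{3.2}$$

### 3.1. A local estimate

For $U\subset M$, write
$$S_U(s,t)=\{x:\phi_{\tau,s}(x)\in U\text{ for all }s\le\tau\le t\}.$$

**Lemma 3.2.** *Suppose that $K$ has a dominated splitting and that $\mathcal P_K(\theta)<0$. There are an open neighborhood $U$ of $K$ and $\varepsilon_0,c,C>0$ such that*
$$\int_{S_U(s,t)}J_{t,s}^\theta\,d\mathrm{vol}\le Ce^{-c(t-s)}\qquad(0\le s\le t).$$

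*Proof.* Put $f=\varphi^\ell$, $k=\dim F$ and $g=\theta\log\operatorname{Jac}f-\log\operatorname{Jac}(Df|_F)$. The pressure of $(f|_K,g)$ is $\ell\mathcal P_K(\theta)=:-3b<0$. Write
$$f_j=\phi_{s+(j+1)\ell,\,s+j\ell},\qquad \Phi_j=\phi_{s+j\ell,\,s}.$$

*Step 1: cones.* Extend $E$ and $F$ continuously to a neighborhood of $K$, and let
$$\mathcal C(x)=\{v^E+v^F:|v^E|\le\alpha|v^F|\}.$$
Over $K$, the map $Df$ sends this cone into the cone of aperture $\alpha/2$. Choose $\alpha$ small, and then $r$ and $\varepsilon_0$ small. The following then holds for all $j$, all $p\in K$ and all $x$ with $d(x,p)\le r$:

(i) $Df_j(x)\,\mathcal C(x)\subset\mathcal C(f_jx)$;

(ii) if $d(x,y)\le2r$ and $\exp_x^{-1}y\in\mathcal C(x)$, then $\exp_{f_jx}^{-1}(f_jy)\in\mathcal C(f_jx)$;

(iii) $\theta\log\operatorname{Jac}f_j(x)-\log\operatorname{Jac}(Df_j(x)|_Q)\le g(p)+b$ for every $k$-plane $Q\subset\mathcal C(x)$.

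Properties (i) and (iii) follow by continuity. For (ii), use also
$$\exp_{f_jx}^{-1}(f_j\exp_xv)=Df_j(x)v+O((r+\varepsilon_0)|v|)\qquad(|v|\le2r).$$

*Step 2: itineraries.* By the definition of pressure, there are $T\geq1$ and a finite $(T,r/2)$-spanning set $\Sigma\subset K$ with
$$\sum_{p\in\Sigma}e^{g_T(p)}\le e^{-2bT},\qquad g_T=\sum_{i=0}^{T-1}g\circ f^i. \tag{3.3}$$
With $T$ fixed, take $U$ and $\varepsilon_0$ so small that every perturbed orbit starting in $U$ stays $r/2$-close to some $f$-orbit in $K$ for $T$ steps.

Let $q=\lfloor(t-s)/(T\ell)\rfloor$. By (2.2), we may assume $q\ge1$. Then $S_U(s,t)$ is covered by the sets
$$Z_{\mathbf p}=\{x:d(\Phi_{aT+i}x,f^ip_a)\le r\text{ for }0\le a<q,\ 0\le i<T\},\qquad\mathbf p=(p_0,\dots,p_{q-1})\in\Sigma^q .$$

*Step 3: one itinerary.* In the exponential chart at $p_0$, foliate the closed ball of radius $r$ by flat discs $\mathcal D$ parallel to $F_{p_0}$. Since $r$ is small compared with $\alpha$, the tangent planes of $\mathcal D$ lie in the cones. So do the vectors $\exp_x^{-1}y$ for $x,y\in\mathcal D$.

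Put $j=qT-1$. Two points of $\mathcal D\cap Z_{\mathbf p}$ remain $2r$-close up to step $j$, so by (ii) the vector joining their images remains in the cone. Thus, in the exponential chart at $p'=f^{T-1}p_{q-1}$, the set $\Phi_j(\mathcal D\cap Z_{\mathbf p})$ is a $2\alpha$-Lipschitz graph over a bounded subset of $F_{p'}$. Its $k$-dimensional volume is therefore bounded independently of $j$. By (i), (iii) and the area formula,
$$\int_{\mathcal D\cap Z_{\mathbf p}}(\operatorname{Jac}\Phi_j)^\theta
\le C\sup_{\mathcal D\cap Z_{\mathbf p}}\frac{(\operatorname{Jac}\Phi_j)^\theta}{\operatorname{Jac}(D\Phi_j|_{T\mathcal D})}
\le Ce^{bqT}\prod_{a=0}^{q-1}e^{g_T(p_a)} .$$
If $k=0$, the discs are points and this follows directly from (iii).

Now integrate over the discs and sum over $\mathbf p$. By (3.3), the total is at most $Ce^{-bqT}$. Finally, $J_{t,s}$ and $\operatorname{Jac}\Phi_j$ are comparable by (2.2). ∎

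### 3.2. Proof of Proposition 3.1

Choose disjoint neighborhoods $U_i$ as in Lemma 3.2, with $U_i\subset W$ when $K_i$ is attracting. Write $S_i=S_{U_i}$.

The function $\theta\mapsto\int_{S_i(s,t)}J_{t,s}^\theta$ is log-convex by Hölder's inequality. It is at most $\operatorname{vol}M$ at $\theta=0$ and at $\theta=1$, and it is exponentially small at $\theta_i$. Consequently, for some $c>0$,
$$\int_{S_i(s,t)}J_{t,s}^{1/2}\le Ce^{-c(t-s)}\quad\text{for all }i, \tag{3.4}$$
$$\operatorname{vol}S_i(s,t)\le Ce^{-c(t-s)}\quad\text{if }K_i\text{ is not attracting.} \tag{3.5}$$

Let $m_0$ be given by Lemma 2.1, and put $q=2m_0+1$. Fix $L\ge2$ with $c(L-1)\ge C_1+1$. For $t>L^q$, consider the intervals $[s_k,Ls_k]$, where $s_k=L^{-k}t$ and $1\le k\le q$. An interval of length one meets at most two of them.

By Lemma 2.1, every orbit therefore spends one of these intervals entirely in $\bigcup U_i$, and hence in a single $U_i$. If the orbit starts in $G_t$, the corresponding $K_i$ is not attracting. By (2.2) and (3.5),
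$$\operatorname{vol}G_t\le C\sum_{k=1}^qe^{C_1s_k}e^{-c(L-1)s_k}\le Cq\,e^{-L^{-q}t}.$$
This proves (3.1).

For an attracting $K_i$, choose an open neighborhood $U_i'$ and $T>0$ such that $\varphi^\tau(\overline{U_i'})\subset U_i$ for $0\le\tau\le T$ and $\varphi^T(\overline{U_i'})\subset U_i'$. Both inclusions persist for small $\varepsilon_0$. Thus a perturbed orbit that enters $U_i'$ stays in $U_i$ afterwards.

Apply (3.1) with $W=\bigcup U_i'$, and let $s\le t$. If $x\notin G_s$, then $\phi_s(x)\in S_i(s,t)$ for some $i$. On $G_s$ we use the Cauchy–Schwarz inequality and $\int J_t=\operatorname{vol}M$. On its complement we change variables by $\phi_s$. This gives
$$\int_MJ_t^{1/2}\le(\operatorname{vol}G_s\cdot\operatorname{vol}M)^{1/2}+e^{C_1s/2}\sum_i\int_{S_i(s,t)}J_{t,s}^{1/2}.$$
Taking $s$ to be a small fixed multiple of $t$ and using (3.4), we obtain (3.2). ∎

### 3.3. The Axiom A case

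**Lemma 3.3.** *An Axiom A field without cycles either satisfies (D) or preserves a smooth positive density. The fields of Theorem 1.3 satisfy (D), with the critical elements as Morse decomposition.*

*Proof.* By (A1), the basic sets form a Morse decomposition. On a basic set $K$, take $F=E^u$ and $E=E^s\oplus\mathbb RX$. By (A2), $\mathcal P_K(0)\le0$, with equality only if $K$ is attracting.

The potential for $\theta=1$ equals $\log\operatorname{Jac}(D\varphi^1|_{E^s})$ up to a continuous coboundary. So (A2), applied to $-X$, gives $\mathcal P_K(1)\le0$, with equality only if $K$ is attracting for $-X$.

Thus (D) holds, with $\theta_i\in\{0,1\}$, unless some $K$ is attracting in both time directions. Such a $K$ is open, because it is locally maximal. Hence $K=M$. This does not occur under the assumptions of Theorem 1.3.

Suppose that $K=M$. If $n=1$, the density $dx/|X|$ is invariant. Otherwise the flow is a transitive Anosov flow. If $\mathcal P_M(1/2)<0$, then (D) holds.

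If not, let $\mu$ be the equilibrium state for $\theta=1/2$. The entropy of $\mu$ plus the $\mu$-integral of the potential is affine in $\theta$. It is nonpositive at $0$ and $1$ and nonnegative at $1/2$, so it vanishes identically. Hence $\mu$ is the equilibrium state for both $\theta=0$ and $\theta=1$, and both pressures are zero.

The two potentials of the flow differ by $\operatorname{div}X$. Comparing their Gibbs estimates (A3) shows that $\int_0^t\operatorname{div}X(\varphi^\tau x)\,d\tau$ is bounded. In particular, $\operatorname{div}X$ has zero integral over each closed orbit. By (A3), $\operatorname{div}X=-\mathcal L_X\rho$ with $\rho$ smooth. Then $e^\rho\,d\mathrm{vol}$ is invariant. ∎

## 4. Growth of Sobolev norms

We now turn the geometric estimates into statements on frequencies. Paragraph 4.1 collects three analytic lemmas. The following paragraphs prove inequality (1.3), then Theorem 1.5, and finally the four items of Theorem 1.3.

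### 4.1. Frequency estimates

Let $\Pi_R=\mathbf 1_{[0,R]}(\sqrt{1-\Delta})$. Note that $\Pi_R=0$ for $R<1$. Operator norms without a subscript are taken on $L^2$.

**Lemma 4.1.** *For $R\ge1$, one has $\|\Pi_Rw\|_{L^\infty}\le CR^{n/2}\|w\|_0$. For every measurable set $S$,*
$$\|\Pi_R\mathbf 1_S\|^2=\|\mathbf 1_S\Pi_R\|^2\le CR^n\sup_{x\in M}\operatorname{vol}\big(S\cap B(x,1/R)\big).$$

*Proof.* Cover $M$ by balls $B_i$ of radius $1/R$ whose doubles have bounded overlap. The rescaled Sobolev inequality gives
$$\sup_{B_i}|w|^2\le CR^n\sum_{k=0}^nR^{-2k}\|\nabla^kw\|_{L^2(2B_i)}^2 .$$
If $w=\Pi_Rw$, then $\|\nabla^kw\|_0\le CR^k\|w\|_0$. Hence $\sum_i\sup_{B_i}|w|^2\le CR^n\|w\|_0^2$, and both claims follow. ∎

**Lemma 4.2.** *Suppose that there are $\varepsilon_0,c_0,N>0$ such that*
$$\|\Pi_R\,\mathcal U(t)\,\Pi_{R_0}\|\le\tfrac14\quad\text{whenever } R,R_0\ge1\text{ and }RR_0^N\le c_0e^{\lambda t}. \tag{4.1}$$
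*Then $X$ is uniformly unstable at rate $\lambda$.*

*Proof.* Take $R_0=(4\|u_0\|_\sigma/\|u_0\|_0)^{1/\sigma}$, so that $\|(1-\Pi_{R_0})u_0\|_0\le\frac14\|u_0\|_0$. Put $R=c_0e^{\lambda t}R_0^{-N}$. By (4.1) and unitarity, $\|\Pi_Ru(t)\|_0\le\frac12\|u_0\|_0$; this is trivial if $R<1$. Therefore
$$\|u(t)\|_\sigma\ge\tfrac12R^\sigma\|u_0\|_0=\tfrac12\,4^{-N}c_0^\sigma\, e^{\sigma\lambda t}\Big(\frac{\|u_0\|_0}{\|u_0\|_\sigma}\Big)^N\|u_0\|_0. \qquad∎$$

**Lemma 4.3.** *Let $U\subset M$ and $\mu\ge0$. Suppose that, for all $0\le s\le t$, we have $\phi_{t,s}(U)\subset U$ and $\|D\phi_{t,s}(x)^{-1}\|\le Ce^{\mu(t-s)}$ on $U$. Then $\overline\gamma_\sigma\le\mu$ for every smooth solution that is supported in $U$ at some time. If $U=M$, the same bound holds for all $u_0\in H^\sigma$.*

*Proof.* In this proof constants may depend on $P$. Fix an integer $k\ge1$ and $\mu'>\mu$. If $u(s)$ is supported in $U$, the chain rule in (2.1) gives
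$$\|u(s+T)\|_k\le C_ke^{k\mu T}\|u(s)\|_k+C_{k,T}\|u(s)\|_{k-1}.$$
Both constants are independent of $s$, and $C_k$ is independent of $T$. Choose $T$ large, and then use $\|w\|_{k-1}\le a\|w\|_k+C_a\|w\|_0$ with $a$ small. We get
$$\|u(s+T)\|_k\le e^{k\mu'T}\|u(s)\|_k+C\|u_0\|_0 .$$
Iterating gives $\|u(t)\|_k\le Ce^{k\mu't}\|u_0\|_k$. For $\sigma\le k$, we interpolate with the conserved $L^2$ norm. If $U=M$, we interpolate the operator norms instead. ∎

### 4.2. Growth of every solution

**Proposition 4.4.** *If $X$ satisfies (D), then it is uniformly unstable at some positive rate.*

*Proof.* By (2.1), $\langle\mathcal U(t)v,w\rangle=\int v\,\overline{w\circ\phi_t}\,J_t^{1/2}$. Lemma 4.1 and (3.2) give
$$\|\Pi_R\,\mathcal U(t)\,\Pi_{R_0}\|\le C(RR_0)^{n/2}e^{-ct}.$$
Thus (4.1) holds with $N=1$ and $\lambda=2c/n$. ∎

*Proof of Theorem 1.4.* If $e^\rho d\mathrm{vol}$ is a smooth invariant density, then $e^{\rho/2}$ is a stationary solution for $P=0$, and (1.3) fails. If there is no such density, apply Lemma 3.3 and Proposition 4.4. ∎

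The argument above only uses the contraction of volume. To reach the optimal rate we use the most contracted direction, through Lemma 2.3(c).

*Proof of the first assertion of Theorem 1.3.* Put $\lambda=\lambda_--\eta$. Let $W$ be the union of disjoint neighborhoods of the sinks given by Lemma 2.3. Since $W$ is forward invariant, the complement of $G_s$ is $\phi_s^{-1}(W)$.

For $s\le t$, the operator $\mathcal U(t)$ maps functions that vanish outside $\phi_s^{-1}(W)$ to functions that vanish outside $\phi_{t,s}(W)$. Lemma 4.1, Lemma 2.3(c) and (3.1) therefore give, with $C\ge1$,
$$\|\Pi_R\,\mathcal U(t)\,\Pi_{R_0}\|\le\|\Pi_R\mathbf 1_{\phi_{t,s}(W)}\|+\|\mathbf 1_{G_s}\Pi_{R_0}\|\le C\big(Re^{-\lambda(t-s)}\big)^{1/2}+C\big(R_0^ne^{-cs}\big)^{1/2}.$$

Define $s>0$ by $R_0^ne^{-cs}=(8C)^{-2}$, and set
$$N=n\lambda/c,\qquad c_0=(8C)^{-2-2\lambda/c}.$$
If $RR_0^N\le c_0e^{\lambda t}$, then $Re^{-\lambda(t-s)}\le(8C)^{-2}$. Since $R\ge1$, this forces $s\le t$. Each of the two terms above is then at most $1/8$. So (4.1) holds, and Lemma 4.2 applies. ∎

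### 4.3. Growth produced by one critical element

**Lemma 4.5.** *Let $\Lambda$ be a sink of an arbitrary field, let $\lambda=\lambda(\Lambda)$, and let $0<\eta<\lambda$. Take $U$ and $\varepsilon_0$ from Lemma 2.3, applied with $\eta/2$. Put $\Omega_\Lambda=\bigcup_{s\ge0}\phi_s^{-1}(U)$. Then, for every $\sigma>0$:*

(a) *$\overline\gamma_\sigma(u_0)\le\lambda+\eta/2$ for $u_0\in C_c^\infty(\Omega_\Lambda)$;*

(b) *(1.4) holds for $u_0\in L^2(\Omega_\Lambda)$;*

(c) *$\underline\gamma_\sigma(u_0)\ge\lambda-\eta$ for every $u_0\in H^\sigma$ with $\mathbf 1_{\Omega_\Lambda}u_0\ne0$.*

*Proof.* The open sets $\phi_s^{-1}(U)$ increase with $s$. So if $u_0\in C_c^\infty(\Omega_\Lambda)$, then $u(s)$ is supported in $U$ for some $s$. Lemma 4.3 gives (a).

For the same data, Lemmas 4.1 and 2.3(c) give
$$\|\Pi_Ru(t)\|_0^2\le CRe^{-(\lambda-\eta/2)(t-s)}\|u_0\|_0^2 .$$
This tends to zero for $R=e^{(\lambda-\eta)t}$. By (a), the quantity $\|(1-\Pi_R)u(t)\|_0\le R^{-1}\|u(t)\|_1$ tends to zero for $R=e^{(\lambda+\eta)t}$. Density and unitarity give (b).

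For (c), put $v=\mathbf 1_{\Omega_\Lambda}u_0$ and $R=e^{(\lambda-\eta)t}$. Then
$$\|v\|_0^2=\langle u(t),\mathcal U(t)v\rangle\le\|u_0\|_0\,\|\Pi_R\,\mathcal U(t)v\|_0+R^{-\sigma}\|u(t)\|_\sigma\|v\|_0 .$$
The first term on the right tends to zero by the proof of (b). Hence $\liminf R^{-\sigma}\|u(t)\|_\sigma\ge\|v\|_0>0$. ∎

*Proof of Theorem 1.5.* If $\Lambda$ is a sink, Lemma 4.5(c) gives the lower bound outside a proper closed subspace of $H^\sigma$, and hence on an open dense set. For the other claims, let $z(t)$ and $x_0$ be as in Lemma 2.3(a), and put $\lambda=\lambda(\Lambda)$.

*Prevalence.* Let $a$ be smooth, and let $\psi$ be smooth and real with $d\psi\ne0$ on $\operatorname{supp}a$. The principal symbol of $(1-\Delta)^{\sigma/2}$ is $|\xi|^\sigma$, so
$$h^\sigma\|ae^{i\psi/h}\|_\sigma\to\|a\,|d\psi|^\sigma\|_0\qquad(h\to0^+).$$
Apply this formula also to $\mathcal U(t)(ae^{i\psi/h})=(\mathcal U(t)a)\,e^{i\psi\circ\phi_t^{-1}/h}$. Then shrink the support of $a$ to $x_0$ and optimize over $d\psi(x_0)$. We obtain
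$$\|\mathcal U(t)\|_{H^\sigma\to H^\sigma}\ge\|D\phi_t(x_0)^{-1}\|^\sigma\ge C^{-\sigma}e^{\sigma(\lambda-\eta)t}.$$

For each integer $k\ge1$, choose a unit vector $w_k\in H^\sigma$ with $\|\mathcal U(k)w_k\|_\sigma\ge\frac12C^{-\sigma}e^{\sigma(\lambda-\eta)k}$. Put $w=\sum_kk^{-2}\omega_kw_k$, where the $\omega_k$ are independent and uniform on $[-1,1]$. The law of $w$ has compact support.

Fix any $u_0\in H^\sigma$ and all the variables except $\omega_k$. By the triangle inequality, the values of $\omega_k$ for which
$$\|\mathcal U(k)(u_0+w)\|_\sigma\le k^{-4}\|\mathcal U(k)w_k\|_\sigma$$
form a set of diameter at most $2k^{-2}$. By the Borel–Cantelli lemma, almost surely this inequality holds for only finitely many $k$. The propagators over times of length at most one, and their inverses, are uniformly bounded on $H^\sigma$. So $\underline\gamma_\sigma(u_0+w)\ge\lambda-\eta$ almost surely.

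*An open dense set for large $\sigma$.* Choose an integer $k\geq1$ with
$$k\lambda-\tfrac12\operatorname{tr}A-1\ge(k+n)(\lambda-\eta),$$
and put $\sigma_1=k+n$. We follow the $k$-jet of the solution along $z(t)$.

Let $\rho$ be the density of $\Psi^*d\mathrm{vol}$, and set
$$v(t,\zeta)=\big(\rho^{1/2}\,u(t)\circ\Psi\big)(z(t)+\zeta),\qquad Z_t(\zeta)=Y_t(z(t)+\zeta)-Y_t(z(t)).$$
Then $\partial_tv+Z_t\cdot\nabla v+\frac12(\operatorname{div}Z_t)v=0$, with the Euclidean divergence. Let $v_j$ be the homogeneous Taylor term of degree $j$ at $\zeta=0$. Since $Z_t(0)=0$, these terms solve a closed system
$$\dot v_j=-(DZ_t(0)\zeta)\cdot\nabla v_j-\tfrac12\big(\operatorname{tr}DZ_t(0)\big)v_j+\sum_{i<j}L_{ji}(t)v_i,\qquad0\le j\le k,$$
where the linear maps $L_{ji}(t)$ are bounded in $t$. This holds for smooth data, and by continuity for data in $H^{\sigma_1}\subset C^k$.

Put $w=\sum_j\kappa^jv_j$. This rescaling multiplies $L_{ji}$ by $\kappa^{j-i}$. Hence $\dot w=(L+B(t))w$ on polynomials of degree at most $k$, where
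$$Lw=-(\widehat A\zeta)\cdot\nabla w-\tfrac12(\operatorname{tr}A)w .$$
By (2.3), we can make $\sup_t\|B(t)\|$ arbitrarily small. To do so, we first choose $r$ and $\varepsilon_0$ in terms of $k$, and then $\kappa>0$ in terms of $P$.

The largest real part of an eigenvalue of $L$ is $k\lambda-\frac12\operatorname{tr}A$. For $\sigma\ge\sigma_1$, the map $u_0\mapsto w(0)$ is continuous and onto. So Lemma 2.2(c), applied with $\eta=1$, shows that outside a proper closed subspace of $H^\sigma$,
$$\liminf_{t\to\infty}t^{-1}\log\|u(t)\|_{\sigma_1}\ge\liminf_{t\to\infty}t^{-1}\log|w(t)|\ge\sigma_1(\lambda-\eta).$$
We conclude with $\|u\|_{\sigma_1}\le\|u\|_0^{1-\sigma_1/\sigma}\|u\|_\sigma^{\sigma_1/\sigma}$. ∎

### 4.4. End of the proof of Theorem 1.3

Apply Lemma 4.5 to each sink, with disjoint neighborhoods $U_\Lambda=\Psi(\mathcal B_r)$. The sets $\Omega_\Lambda$ are disjoint by forward invariance, and their union $\Omega$ has full volume by (3.1). Lemma 4.5 then gives items 1 and 4, and the first claim of item 2.

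For the second claim of item 2, by Lemma 4.5(a) it suffices to show that $C_c^\infty(\Omega)$ is dense in $H^\sigma$ for small $\sigma$. Let $W'$ be the union of the smaller neighborhoods $\Psi(\mathcal B_{r/2})$ of the sinks. After decreasing $\varepsilon_0$, the set $W'$ is forward invariant and (3.1) holds for it.

Choose $\chi\in C_c^\infty(\bigcup U_\Lambda;[0,1])$ equal to $1$ on $W'$. Then $\chi\circ\phi_t\in C_c^\infty(\Omega)$. For a smooth function $w$, estimates (3.1) and (2.2) give
$$\|(1-\chi\circ\phi_t)w\|_0\le C_we^{-ct/2},\qquad\|(1-\chi\circ\phi_t)w\|_1\le C_we^{C_1t}.$$
By interpolation, $(\chi\circ\phi_t)w\to w$ in $H^\sigma$ whenever $\sigma<c/(c+2C_1)$. This proves item 2.

The lower bound in item 3 follows from Theorem 1.5. For the upper bound, choose an integer $T$ such that $\|D\varphi^T(x)^{-1}\|<e^{(\lambda_{\max}+\eta)T}$ on all critical elements. For small $\varepsilon_0$, the same inequality holds for every $\phi_{s+T,s}$ on fixed neighborhoods of these elements.

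By Lemma 2.1, only a bounded number of the points $\phi_{s+jT,s}(x)$, $j\geq0$, lie outside these neighborhoods. The chain rule gives
$$\|D\phi_{t,s}(x)^{-1}\|\le Ce^{(\lambda_{\max}+\eta)(t-s)}\qquad(x\in M).$$
Lemma 4.3, with $U=M$, completes the proof. ∎

## 5. Application to periodic equations on tori

We return to (1.1). After one averaging step it takes the form (1.2), with $X=-\langle V\rangle_\nu$. It then remains to see which of our hypotheses are generic.

### 5.1. The normal form

The next lemma is the resonant normal form of [RR], written for characteristics.

**Lemma 5.1.** *For small $\varepsilon>0$ there is a perturbation $P_\varepsilon$, of size $O(\varepsilon)$ in every spatial $C^k$ norm uniformly in time, with the following property. If $\mathcal U$ is the propagator of (1.2) for $X=-\langle V\rangle_\nu$ and $P=P_\varepsilon$, then the solution of (1.1) satisfies*
$$C_\sigma^{-1}\|\mathcal U(\varepsilon t)u_0\|_\sigma\le\|u(t)\|_\sigma\le C_\sigma\|\mathcal U(\varepsilon t)u_0\|_\sigma .$$
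*The constant $C_\sigma$ is independent of $t$ and $\varepsilon$, and is bounded for bounded $\sigma\geq 0$.*

*Proof.* The characteristics of (1.1) solve $\dot x=-\nu-\varepsilon V(t,x)$. Put
$$\widetilde V(t,y)=-V(t,y-\nu t),\qquad\beta(t,y)=\int_0^t\big(\widetilde V(\tau,y)-X(y)\big)d\tau .$$
Since $X$ is the time average of $\widetilde V$, the function $\beta$ is $2\pi$-periodic in $t$. For small $\varepsilon$, the map $g_t(y)=y+\varepsilon\beta(t,y)-\nu t$ is a diffeomorphism, and $g_0=\mathrm{id}$. The substitution $x=g_t(y)$ gives
$$\dot y=\varepsilon(I+\varepsilon D\beta)^{-1}\big(X(y)+\widetilde V(t,y+\varepsilon\beta)-\widetilde V(t,y)\big)=:\varepsilon\big(X(y)+P_\varepsilon(\varepsilon t,y)\big),$$
and $P_\varepsilon$ has the stated size.

So the characteristic flow is $g_t\circ\phi_{\varepsilon t}$, and
$$u(t)=\big((\operatorname{Jac}g_t)^{-1/2}\,\mathcal U(\varepsilon t)u_0\big)\circ g_t^{-1}.$$
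All spatial derivatives of $g_t^{\pm1}$ are uniformly bounded. This gives the inequalities for integer $\sigma$, and interpolation gives the rest. ∎

### 5.2. Genericity and proofs of Theorems 1.1 and 1.2

The map $V\mapsto X=-\langle V\rangle_\nu$ is continuous for both the $C^1$ and the $C^\infty$ topologies. Adding $(X-X')(x+\nu t)$ to $V$ changes $X$ into $X'$. Hence openness and approximation statements for $X$ transfer to $V$, in either topology.

*Proof of Theorem 1.1.* Take the set of $V$ for which $X$ is Morse–Smale. It is open and dense by (A4). Apply Lemma 5.1 and Theorem 1.3. ∎

The same estimates hold in any dimension when $X$ is as in Theorem 1.3. The lower bound holds, with some positive rate, whenever $X$ satisfies (D).

*Proof of Theorem 1.2.* Let $\mathcal H$ be the set of smooth fields on $\mathbb T^n$ that have a hyperbolic critical element which is not a source. This set is $C^1$-open. Put $\mathcal O=\{V:X\in\mathcal H\}$. The growth statements follow from Lemma 5.1 and Theorem 1.5. It remains to prove the two density statements.

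Suppose first that $X$ has a zero. A $C^\infty$-small perturbation makes this zero hyperbolic. By (A4), a further one makes all zeros hyperbolic. Sources have index $+1$, and the indices sum to $\chi(\mathbb T^n)=0$. So one of the zeros is not a source, and $X$ lies in the $C^\infty$ closure of $\mathcal H$.

Suppose now that $X$ has no zero, and fix $\delta>0$. Choose a nowhere vanishing $C^1$ field $Y$, $\delta$-close to $X$ in $C^1$, with the generic properties in (A4).

The Jacobian of the time-$t$ map of $Y$ has mean one, so it is at most one at some point. Take the averages along the corresponding orbit segments, pass to a weak limit as $t\to\infty$, and choose an ergodic component. This gives an ergodic measure $\mu$ with $\int\operatorname{div}Y\,d\mu\le0$. By (A4), $Y$ has a hyperbolic closed orbit on which the mean divergence is less than $\delta$. This property is $C^1$-open, so we may replace $Y$ by a smooth field having such an orbit $\Lambda$.

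If $\Lambda$ is not a source, then $Y\in\mathcal H$. If it is a source, its exponents are positive and their sum is the mean divergence. So they all lie in $(0,\delta)$. Let $d$ be the distance to $\Lambda$, let $\psi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$, and put
$$Z=-\tfrac12\nabla\big(d^2\,\psi(d^2/r^2)\big).$$
For small $r$, this field is smooth and $\|Z\|_{C^1}\le C$, with $C$ independent of $\Lambda$.

Along $\Lambda$, the field $Z$ vanishes and $-DZ$ is the orthogonal projection onto the normal bundle. Adding $\delta Z$ to $Y$ therefore keeps the orbit and lowers each of its exponents by $\delta$. Thus $\Lambda$ is a sink of $Y+\delta Z$, which is $O(\delta)$-close to $X$ in $C^1$. ∎

### 5.3. Slowly growing solutions in dimension three

We finish by showing that the restriction to $n=2$ in Theorem 1.1 cannot simply be dropped.

**Proposition 5.3.** *Let $n=3$. There is a residual subset of a nonempty open set of $C^\infty(\mathbb T^4;\mathbb R^3)$ whose elements $V$ have the following property. For every $\delta>0$ and all sufficiently small $\varepsilon>0$, equation (1.1) has a nonzero smooth solution with $\overline\gamma_\sigma\le\delta\varepsilon$ for all $\sigma>0$.*

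*Proof.* Let $\mathcal N$ be the set in (A5). Let $\mathcal N'$ be the open set of smooth fields on $\mathbb T^3$ whose third component is positive and whose return map to $\{x_3=0\}$ lies in $\mathcal N$. It is nonempty, by suspension of a map isotopic to the identity.

For $j\ge1$, the fields having a sink with $\lambda(\Lambda)<1/j$ form an open subset of $\mathcal N'$. We claim that this subset is dense.

Fix a field in $\mathcal N'$ and $r\ge2$. By (A5), its return map is $C^r$-close to a map with an open set of periodic points of the same period. The multipliers at such a point have modulus one. Composing with a slight local contraction gives a sink whose multipliers have modulus arbitrarily close to one. This property survives smoothing.

The resulting smooth map is the return map of a $C^{r-1}$-close field, obtained by inserting a small isotopy in a flow box around the section. Return times are bounded below, so the new sink has arbitrarily small exponents. Since $r$ is arbitrary, the claim follows.

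Intersect over $j$ and pull back to $V$. The conclusion follows from Lemmas 4.5(a) and 5.1. ∎

## Appendix A. Quoted results from dynamical systems

Let $f$ be a homeomorphism of a compact metric space $K$. A set $\Sigma\subset K$ is *$(T,r)$-spanning* if for every $x\in K$ there is $p\in\Sigma$ with $d(f^ix,f^ip)\le r$ for $0\le i<T$. The *pressure* of a continuous potential $g$ is
$$\sup_{r>0}\ \limsup_{T\to\infty}\frac1T\log\inf_\Sigma\sum_{p\in\Sigma}\exp\Big(\sum_{i<T}g(f^ip)\Big),$$
where the infimum is over $(T,r)$-spanning sets. It equals the supremum of $h_\mu(f)+\int g\,d\mu$ over invariant probability measures. A maximizing measure is an *equilibrium state*. Passing to $f^\ell$ and $\sum_{i<\ell}g\circ f^i$ multiplies the pressure by $\ell$. See [Wa, Ch. 9], and see [FH] for the terminology of Axiom A flows.

**(A1)** The basic sets of an Axiom A flow without cycles are locally maximal and form a Morse decomposition [Co, FH]. Morse–Smale flows are of this type, and their basic sets are their critical elements; see also [Me].

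**(A2)** On a basic set $K$ of a smooth Axiom A flow, the pressure of $\varphi^1$ with the potential $-\log\operatorname{Jac}(D\varphi^1|_{E^u})$ is nonpositive. It is zero if and only if $K$ is attracting [BR]. For a critical element this is immediate, since the pressure is minus the sum of the positive exponents.

**(A3)** For a smooth transitive Anosov flow, every Hölder potential $\psi$ has a unique flow invariant equilibrium state $\mu$. If the pressure is zero and $r$ is small, then
$$\mu\{y:d(\varphi^\tau x,\varphi^\tau y)\le r\text{ for }0\le\tau\le t\}\asymp\exp\int_0^t\psi(\varphi^\tau x)\,d\tau,$$
uniformly in $x$ and $t\geq0$. The unstable Jacobian is Hölder [BR, FH]. A smooth function with zero integral over all closed orbits has the form $\mathcal L_X\rho$ with $\rho$ smooth. This is Livšic's theorem, with the regularity proved in [LMM].

**(A4)** Morse–Smale fields are open and dense among smooth fields on $\mathbb T^2$ [Pe]. For $1\le r\le\infty$, all critical elements of a $C^r$-generic field are hyperbolic (the Kupka–Smale theorem, see [PM]). For a $C^1$-generic field, every ergodic measure not carried by a zero is a weak limit of invariant measures carried by closed orbits. This follows from Wen's version [We] of Mañé's ergodic closing lemma; see [YZ, Cor. 3.9].

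**(A5)** The absolute Newhouse domain $\mathcal N$ is a $C^2$-open set of surface diffeomorphisms. It is defined by a configuration that can be realized inside a disc [GTS], so it contains smooth diffeomorphisms of $\mathbb T^2$ isotopic to the identity. For every finite $r\ge2$, maps with a nonempty open set of periodic points of the same period are $C^r$-dense among the $C^r$ maps in $\mathcal N$ [Tu, §2].
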